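\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}
     {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newtheoremstyle{numfirstrm}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}
     {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numfirstrm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Pcal}{\mathcal{P}}

\title{A short proof of the existence and orbital stability of ground states
with prescribed mass for the NLS on the ball}
\author{Claude}
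\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the positive solutions $(U,\lambda)\in H^1_0(B_1)\times\R$ of
\[
-\Delta U+\lambda U=U^p,\qquad \int_{B_1}U^2\,dx=\rho,
\]
in the unit ball of $\R^N$, for any $N\geq1$ and any Sobolev-subcritical $p$.
Noris, Tavares and Verzini determined the masses $\rho$ for which solutions
exist. They proved uniqueness and orbital stability when $p\leq1+4/N$, and
stability of the least energy solutions for almost every admissible mass when
$p>1+4/N$. We give an elementary proof of these results. A single differential
identity shows that the quotient of two positive solutions is radially
monotone. This yields both the uniqueness for fixed $\lambda$ and the strict
convexity of a power of the least action level, from which the theorems follow.
The equation is never linearized, and no blow-up analysis or abstract stability
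theory is needed.
\end{abstract}

\section{Introduction}

This paper is about the standing waves of the focusing nonlinear Schr\"odinger
equation (NLS)
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_t\Phi+\Delta\Phi+|\Phi|^{p-1}\Phi=0 & \text{in }\R\times B_1\\
\Phi=0 & \text{on }\R\times\partial B_1.
\end{cases}
\end{equation}
Here $B_1\subset\R^N$ is the unit ball, $N\geq1$, and $1<p<2^*-1$, that is,
$p>1$ and $(N-2)p<N+2$. The phase space is $X=H^1_0(B_1;\C)$, and the conserved
energy and mass are
\[
\Ecal(\phi)=\frac12\int_{B_1}|\nabla\phi|^2\,dx
-\frac1{p+1}\int_{B_1}|\phi|^{p+1}\,dx,
\qquad
\Qcal(\phi)=\int_{B_1}|\phi|^2\,dx.
\]
A positive function $U$ generates a standing wave $e^{i\lambda t}U(x)$ of
frequency $\lambda$ when
\begin{equation}\label{eq:stat}
-\Delta U+\lambda U=U^p,\qquad U\in H^1_0(B_1),\quad U>0.
\end{equation}
We write $Z$ for the positive radial solution of $-\Delta Z+Z=Z^p$ in
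$H^1(\R^N)$, $\lambda_1$ for the first Dirichlet eigenvalue of $B_1$, and
$\varphi_1>0$ for an associated eigenfunction.

Above the $L^2$-critical exponent $1+4/N$ the energy has no lower bound at fixed
mass. For this reason Noris, Tavares and Verzini \cite{NTV} define ground states
by minimizing among solutions.

\begin{definition}
For $\rho>0$, let $\Pcal_\rho$ be the set of functions of mass $\rho$ which
solve \eqref{eq:stat} for some $\lambda\in\R$. The elements of $\Pcal_\rho$
attaining $e_\rho=\inf_{\Pcal_\rho}\Ecal$ are called \emph{least energy
solutions}.
\end{definition}

Our purpose is to give a short proof of the main results of \cite{NTV}. The
first one concerns existence and multiplicity.

\begin{theorem}[{\cite[Theorem 1.5]{NTV}}]\label{thm:existence}
Let $\rho>0$.
\begin{enumerate}
\item For $1<p<1+4/N$, $\Pcal_\rho$ consists of exactly one function, which
therefore attains $e_\rho$.
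\item For $p=1+4/N$, the same is true if $\rho<\|Z\|_{L^2(\R^N)}^2$, and
$\Pcal_\rho$ is empty otherwise.
\item For $1+4/N<p<2^*-1$, there is $\rho^*>0$ such that $e_\rho$ is attained if
$\rho\leq\rho^*$, and $\Pcal_\rho$ is empty if $\rho>\rho^*$. If $\rho<\rho^*$,
then $\Pcal_\rho$ has at least two elements, and at least one of its elements is
not a least energy solution.
\end{enumerate}
\end{theorem}

As in \cite{NTV}, stability is studied under a local existence hypothesis.
\begin{itemize}
\item[(H)] Every $\Phi_0\in X$ is the initial datum of a unique solution of
\eqref{eq:NLS} on an interval $[0,t_0)$, where $t_0>0$ depends only on a bound
for $\|\Phi_0\|_X$.
\end{itemize}
Solutions are understood as in the framework of \cite{GSS}, which is the one
used in \cite{NTV}: they are continuous with values in $X$, and they conserve
$\Ecal$ and $\Qcal$. The wave $e^{i\lambda t}U$ is \emph{orbitally stable} if,
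given $\varepsilon>0$, all solutions starting close enough to $U$ in $X$ exist
for every $t\geq0$ and satisfy
$\sup_{t\geq0}\inf_{\theta\in\R}\|\Phi(t)-e^{i\theta}U\|_X<\varepsilon$.

\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{NTV}}]\label{thm:stability}
Assume {\rm(H)}.
\begin{enumerate}
\item For $1<p\leq1+4/N$, every solution of \eqref{eq:stat}, and in particular
every least energy solution, generates an orbitally stable standing wave.
\item For $1+4/N<p<2^*-1$ and almost every $\rho\in(0,\rho^*]$, every least
energy solution of mass $\rho$ generates an orbitally stable standing wave.
\end{enumerate}
\end{theorem}

Before \cite{NTV}, point 1.\ was known for frequencies near $-\lambda_1$ or
$+\infty$, and in dimension one \cite{FM,FSK}. The proof in \cite{NTV} starts
from several uniqueness theorems for \eqref{eq:stat}
\cite{GNN,Kwong,KwongLi,Korman}, and from the nondegeneracy and the Morse index
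of the solutions. A variational problem with two constraints arranges the
solutions on a smooth curve. One end of the curve is described by
Ambrosetti--Prodi theory, and the other by the blow-up analysis of \cite{EP}. The
slope of the mass is found from the nodal set of the tangent vector to the curve,
and stability is then deduced from \cite{GSS}.

Later proofs of mass monotonicity for related equations, such as those in
\cite{HS,SZ,Bai}, use the frequency as parameter, but they still rest on
nondegeneracy, the Morse index and a nodal analysis. In another direction,
Dovetta, Serra and Tilli \cite{DST} and De Coster, Dovetta, Galant and Serra
\cite{DDGS} study the masses of least action solutions through the derivative of
the least action level. This works in general domains and needs no smooth curve,
but it does not give uniqueness at every prescribed mass.

We also work with the level, and we show that on the ball it has a convexity
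property. Throughout the paper $I=(-\lambda_1,+\infty)$ and
\begin{equation}\label{eq:constants}
\sigma=\frac12-\frac1{p+1},\qquad c=1-N\sigma,\qquad
\kappa=\frac{c}{2\sigma}-1=\frac2{p-1}-\frac N2 .
\end{equation}
The condition $p<2^*-1$ means that $c>0$, while $\kappa$ has the sign of
$1+4/N-p$. For $\lambda\in I$ we set
\[
\|\phi\|_\lambda^2=\int_{B_1}\left(|\nabla\phi|^2+\lambda|\phi|^2\right)dx,
\qquad
S(\lambda)=\inf_{\phi\in X\setminus\{0\}}
\frac{\|\phi\|_\lambda^2}{\|\phi\|_{L^{p+1}}^2},
\qquad D=S^{1/c}.
\]

\begin{theorem}\label{thm:mass}
Problem \eqref{eq:stat} has exactly one solution $R_\lambda$ if $\lambda\in I$,
and none otherwise. The function $D$ is positive and of class $C^1$, its
derivative is positive and strictly increasing, and the mass
$m(\lambda)=\Qcal(R_\lambda)$ is given by
\begin{equation}\label{eq:mass}
m=c\,D^\kappa D'.
\end{equation}
Moreover,
\begin{equation}\label{eq:limits}
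\lim_{\lambda\to-\lambda_1}m(\lambda)=0,\qquad
\lim_{\lambda\to+\infty}\lambda^{-\kappa}m(\lambda)=\|Z\|_{L^2(\R^N)}^2.
\end{equation}
\end{theorem}

The monotonicity of the mass for $\kappa\geq0$, which is the central point of
\cite{NTV}, can be read off \eqref{eq:mass}. Both the uniqueness and the
convexity come from one fact, Proposition \ref{prop:quotient}: the quotient of
any two solutions of \eqref{eq:stat} is radially monotone.

Uniqueness for fixed $\lambda$ is of course known. The idea of controlling the
quotient of two solutions of the \emph{same} equation by a weighted difference of
their Pohozaev functions comes from the literature on that question, see Shioji
and Watanabe \cite{SW} and, before them, \cite{Yanagida,KwongLi,KT}. For
$\lambda=0$, a related use of the classical Pohozaev function is made in
\cite{LX}. What we add is the identity \eqref{eq:Yprime}, which allows
\emph{different} frequencies, and the convexity of $D$ that results from it. We
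have not found these elsewhere. For stability we follow the variational argument
of Shatah \cite{Shatah}, see also \cite{CL}.

\begin{remark}\label{rem:tools}
Besides textbook facts (Sobolev and Rellich embeddings, elliptic regularity,
maximum principles, simplicity of the first eigenvalue), we quote three classical
results.
\begin{itemize}
\item[(a)] Every solution $u$ of \eqref{eq:stat} is radial, with $u'(r)<0$ for
$0<r<1$ \cite{GNN}.
\item[(b)] The infimum $S_\infty$ of $\|\psi\|_{H^1}^2/\|\psi\|_{L^{p+1}}^2$ on
$H^1(\R^N)\setminus\{0\}$ is attained by $Z$, which satisfies the Pohozaev
identity $\int_{\R^N}Z^2\,dx=c\int_{\R^N}Z^{p+1}\,dx$ \cite{BL,Weinstein,Kwong}.
This serves only to express the second limit in \eqref{eq:limits} in terms of
$Z$.
\item[(c)] A continuous function of bounded variation on a compact interval takes
almost every real value at most finitely many times \cite{Banach}. This replaces
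Sard's lemma in point 2.\ of Theorem \ref{thm:stability}.
\end{itemize}
The results of \cite{NTV} on the problem with two constraints are neither used
nor reproved here.
\end{remark}

The plan of the paper is the following. Section \ref{sec:quotient} contains the
comparison between two solutions. Theorem \ref{thm:mass} is derived from it in
Section \ref{sec:mass}. Theorems \ref{thm:existence} and \ref{thm:stability} are
proved in Sections \ref{sec:least} and \ref{sec:stability}, respectively.

\section{The quotient of two positive solutions}\label{sec:quotient}

Let $u$ solve \eqref{eq:stat}. By regularity, Remark \ref{rem:tools}(a) and
Hopf's lemma, $u=u(r)$ belongs to $C^2([0,1])$ and
\begin{equation}\label{eq:ode}
(r^{N-1}u')'=r^{N-1}(\lambda u-u^p),\qquad u'(0)=u(1)=0,\qquad
u'<0\ \text{ in }(0,1].
\end{equation}
Its Pohozaev function is
\[
H_u(r)=r^N\left(\frac{(u')^2}{2}-\frac{\lambda u^2}{2}
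+\frac{u^{p+1}}{p+1}\right)+\frac{N-2}{2}\,r^{N-1}uu'.
\]
Since $c=\frac N{p+1}-\frac{N-2}2$, we obtain from \eqref{eq:ode} the usual
relations
\begin{equation}\label{eq:poho}
H_u'=r^{N-1}u^2\left(cu^{p-1}-\lambda\right),\qquad H_u(0)=0,\qquad
H_u(1)=\tfrac12u'(1)^2>0.
\end{equation}

\begin{lemma}\label{lem:H}
$H_u>0$ in $(0,1)$.
\end{lemma}

\begin{proof}
The function $cu^{p-1}$ is strictly decreasing. If $cu(r)^{p-1}\geq\lambda$, then
$H_u'>0$ in $(0,r)$, and $H_u(r)>H_u(0)=0$. Otherwise $H_u'<0$ in $(r,1)$, and
$H_u(r)>H_u(1)>0$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:quotient}
Let $u$ and $v$ solve \eqref{eq:stat} with frequencies $\lambda$ and $\mu$,
respectively. If $\lambda\leq\mu$, then $v/u$ is nonincreasing in $[0,1)$.
\end{proposition}

\begin{proof}
Let $\delta=\mu-\lambda\geq0$ and $W=r^{N-1}(uv'-u'v)$. We have to show that
$W\leq0$. By \eqref{eq:ode},
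\begin{equation}\label{eq:W}
W'=r^{N-1}uv\left(\delta+u^{p-1}-v^{p-1}\right),\qquad W(0)=W(1)=W'(1)=0.
\end{equation}
On $[0,1)$ we define
\[
Y=\frac vu\,H_u-\frac uv\,H_v-cW-\sigma\delta\,r^Nuv,
\]
where $H_v$ is formed with the frequency $\mu$. From \eqref{eq:poho},
\eqref{eq:W} and $1-c=N\sigma$ we get
\[
\frac vu\,H_u'-\frac uv\,H_v'
=r^{N-1}uv\left(\delta+cu^{p-1}-cv^{p-1}\right)
=cW'+N\sigma\delta\,r^{N-1}uv,
\]
and therefore
\begin{equation}\label{eq:Yprime}
Y'=\frac{W}{r^{N-1}}\left(\frac{H_u}{u^2}+\frac{H_v}{v^2}\right)
-\sigma\delta\,r^N(uv)'\qquad\text{in }(0,1).
\end{equation}
By Lemma \ref{lem:H}, and because $(uv)'<0$, it follows that $Y'>0$ wherever
$W>0$.

Next we evaluate $Y$ at the zeros of $W$. The definitions of $H_u$ and $H_v$ give
\[
\frac vu\,H_u-\frac uv\,H_v
=r^Nuv\left(\frac\delta2+\frac{u^{p-1}-v^{p-1}}{p+1}\right)
-\frac12\left(\frac{ru'}{u}+\frac{rv'}{v}+N-2\right)W.
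\]
As $\frac12-\sigma=\frac1{p+1}$, this means that
\[
Y=\frac{rW'}{p+1}
-\frac12\left(\frac{ru'}{u}+\frac{rv'}{v}+\frac{2N}{p+1}\right)W.
\]
At $r=1$ the functions $u$ and $v$ have simple zeros, while $W=o(1-r)$ by
\eqref{eq:W}. Hence $Y$ extends continuously to $[0,1]$, and $Y=rW'/(p+1)$ at
every zero of $W$, the endpoints $0$ and $1$ included.

Suppose now that $\{W>0\}$ is not empty, and let $(a,b)$ be one of its connected
components. Then $W(a)=W(b)=0$ and $W'(a)\geq0\geq W'(b)$, so that
$Y(a)\geq0\geq Y(b)$. This is impossible, since $Y'>0$ in $(a,b)$.
\end{proof}

\begin{corollary}\label{cor:quotient}
Let $u$, $v$ be as in Proposition \ref{prop:quotient}. If $\lambda=\mu$, then
$u=v$. If $\lambda<\mu$, then
\begin{equation}\label{eq:key}
c\,\frac{\int_{B_1}v^{p+1}\,dx}{\Qcal(v)}-\mu
<c\,\frac{\int_{B_1}u^{p+1}\,dx}{\Qcal(u)}-\lambda .
\end{equation}
\end{corollary}

\begin{proof}
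If $v/u$ is constant, then \eqref{eq:W} gives $v^{p-1}-u^{p-1}\equiv\mu-\lambda$.
Letting $r\to1$ we find $\lambda=\mu$, and hence $u=v$.

When $\lambda=\mu$, both $v/u$ and $u/v$ are nonincreasing, so $v/u$ is constant
and $u=v$. When $\lambda<\mu$, the quotient $v/u$ is nonincreasing and not
constant, and it tends to $\tau=v'(1)/u'(1)>0$ as $r\to1$. Thus
$\Qcal(v)>\tau^2\Qcal(u)$, that is,
\[
\frac{v'(1)^2}{\Qcal(v)}<\frac{u'(1)^2}{\Qcal(u)}.
\]
This is \eqref{eq:key}, because integrating \eqref{eq:poho} gives
$\frac12|\partial B_1|\,u'(1)^2=c\int_{B_1}u^{p+1}\,dx-\lambda\Qcal(u)$, and
likewise for $v$.
\end{proof}

\section{The mass as a function of $\lambda$}\label{sec:mass}

Testing \eqref{eq:stat} with $\varphi_1$ shows that there are no solutions unless
$\lambda\in I$. For $\lambda\in I$, $\|\cdot\|_\lambda$ is an equivalent Hilbert
norm on $X$, so $S(\lambda)>0$. Being an infimum of affine functions, $S$ is
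concave, hence continuous in $I$. We put
\begin{equation}\label{eq:P}
P=S^{1/(2\sigma)}=D^{\kappa+1},\qquad\text{so that}\qquad S\,P^{2/(p+1)}=P.
\end{equation}
The next two lemmas are standard (for the second one compare \cite{DST}), and we
prove them for completeness.

\begin{lemma}\label{lem:compact}
For $\lambda\in I$, problem \eqref{eq:stat} has exactly one solution $R_\lambda$,
and $\|R_\lambda\|_\lambda^2=\int_{B_1}R_\lambda^{p+1}\,dx=P(\lambda)$. Moreover,
if $\phi_n\in X$ satisfy
\begin{equation}\label{eq:minseq}
\|\phi_n\|_\lambda^2\to P(\lambda),\qquad
\int_{B_1}|\phi_n|^{p+1}\,dx\to P(\lambda),
\end{equation}
then a subsequence converges in $X$ to $e^{i\theta}R_\lambda$, for some
$\theta\in\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:P}, a suitably normalized minimizing sequence for $S(\lambda)$
satisfies \eqref{eq:minseq}. Take any sequence as in \eqref{eq:minseq}, and let
$\phi$ be the weak limit of a subsequence. Rellich's theorem gives
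$\int_{B_1}|\phi|^{p+1}\,dx=P(\lambda)$, whence
$\|\phi\|_\lambda^2\geq P(\lambda)$. So the convergence is strong and $\phi$
attains $S(\lambda)$. Since $|\nabla|\phi||\leq|\nabla\phi|$, so does $|\phi|$.

With this normalization, the Euler--Lagrange equation satisfied by both functions
is $-\Delta\psi+\lambda\psi=|\psi|^{p-1}\psi$. By the strong maximum principle
$R_\lambda:=|\phi|$ solves \eqref{eq:stat}, and by Corollary \ref{cor:quotient}
it is the only solution. Finally, $\phi$ and $R_\lambda$ lie in the kernel of the
Dirichlet operator $-\Delta+\lambda-R_\lambda^{p-1}$. As $R_\lambda>0$, zero is
the first eigenvalue of this operator, and it is simple. Hence
$\phi=e^{i\theta}R_\lambda$.
\end{proof}

\begin{lemma}\label{lem:derivative}
The mass $m$ is continuous in $I$, $P$ is of class $C^1$, and $2\sigma P'=m$.
\end{lemma}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{eq:holder}
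m\leq|B_1|^{2\sigma}P^{2/(p+1)}.
\end{equation}
Thus, if $\mu_n\to\lambda\in I$, then
$\|R_{\mu_n}\|_\lambda^2=P(\mu_n)+(\lambda-\mu_n)m(\mu_n)\to P(\lambda)$. So
$R_{\mu_n}$ satisfies \eqref{eq:minseq}, and $m(\mu_n)\to m(\lambda)$ by Lemma
\ref{lem:compact}. Now let $g=mP^{-2/(p+1)}$. Using $R_\mu$ as a competitor for
$S(\lambda)$, and $R_\lambda$ as a competitor for $S(\mu)$, we obtain
\[
(\mu-\lambda)g(\mu)\leq S(\mu)-S(\lambda)\leq(\mu-\lambda)g(\lambda).
\]
Since $g$ is continuous, $S'=g$. This is the claim, because $S=P^{2\sigma}$ and
$2\sigma-1=-2/(p+1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:mass}]
By Lemma \ref{lem:derivative}, \eqref{eq:P} and \eqref{eq:constants}, $D$ is of
class $C^1$ and $m=2\sigma(D^{\kappa+1})'=cD^\kappa D'$. In particular $D'>0$.

\medskip\noindent\textbf{Step 1: convexity.}
Let $y=D/D'=cP/m>0$. Inequality \eqref{eq:key} says precisely that
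$y(s)<y(\lambda)+s-\lambda$ whenever $s>\lambda$. Hence, for $\mu>\lambda$,
\[
\log\frac{D(\mu)}{D(\lambda)}=\int_\lambda^\mu\frac{ds}{y(s)}
>\log\frac{y(\lambda)+\mu-\lambda}{y(\lambda)}
>\log\frac{y(\mu)}{y(\lambda)}.
\]
Since $D'=D/y$, we conclude that $D'(\mu)>D'(\lambda)$.

\medskip\noindent\textbf{Step 2: asymptotics.}
The competitor $\varphi_1$ shows that $S(\lambda)\to0$ as $\lambda\to-\lambda_1$,
and then $m(\lambda)\to0$ by \eqref{eq:holder}. For $\lambda>0$, the substitution
$\phi(x)=\psi(\sqrt\lambda\,x)$ gives
\[
\lambda^{-c}S(\lambda)
=\inf_{\psi\in H^1_0(B_{\sqrt\lambda})\setminus\{0\}}
\frac{\|\psi\|_{H^1}^2}{\|\psi\|_{L^{p+1}}^2}.
\]
As $\lambda\to+\infty$ this tends to $S_\infty>0$, by the density of
$C_c^\infty(\R^N)$ in $H^1(\R^N)$. Thus
$D(\lambda)/\lambda\to L:=S_\infty^{1/c}$. Since $D'$ is monotone, also
$D'(\lambda)\to L$. By \eqref{eq:mass} and Remark \ref{rem:tools}(b),
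\[
\lambda^{-\kappa}m(\lambda)\to cL^{\kappa+1}=c\,S_\infty^{1/(2\sigma)}
=c\int_{\R^N}Z^{p+1}\,dx=\int_{\R^N}Z^2\,dx.\qedhere
\]
\end{proof}

\section{Least energy solutions}\label{sec:least}

A solution of \eqref{eq:stat} determines its frequency. So, by Theorem
\ref{thm:mass}, the map $\lambda\mapsto R_\lambda$ is a bijection from the level
set $\{m=\rho\}$ onto $\Pcal_\rho$. In order to compare energies we introduce
\[
f_\rho(\lambda)=\sigma P(\lambda)-\frac{\rho\lambda}{2},\qquad\lambda\in I.
\]
By Lemmas \ref{lem:compact} and \ref{lem:derivative},
\begin{equation}\label{eq:f}
f_\rho'=\frac{m-\rho}{2},\qquad\text{and}\qquad
\Ecal(R_\lambda)=f_\rho(\lambda)\ \text{ if }m(\lambda)=\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We distinguish two cases, according to the sign of $\kappa$.

\medskip\noindent\textbf{Case 1: $p\leq1+4/N$.}
Here $\kappa\geq0$, so the continuous function $m=cD^\kappa D'$ is strictly
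increasing. By \eqref{eq:limits}, its range is $(0,+\infty)$ if $\kappa>0$, and
$(0,\|Z\|_{L^2(\R^N)}^2)$ if $\kappa=0$. This proves points 1.\ and 2.

\medskip\noindent\textbf{Case 2: $p>1+4/N$.}
Here $\kappa<0$, so $m$ tends to $0$ at both ends of $I$, and it has a maximum
$\rho^*>0$. The set $\{m=\rho\}$ is empty for $\rho>\rho^*$. For
$0<\rho\leq\rho^*$ it is compact and not empty, and then $e_\rho$ is attained, by
\eqref{eq:f}. For $0<\rho<\rho^*$, let $(a,b)$ be any connected component of the
nonempty set $\{m>\rho\}$. Then $a,b\in I$ and $R_a,R_b\in\Pcal_\rho$. As in
\cite[Lemma 6.3]{NTV}, the two energies are ordered, since \eqref{eq:f} gives
\begin{equation}\label{eq:ab}
\Ecal(R_b)-\Ecal(R_a)=\frac12\int_a^b\left(m(s)-\rho\right)ds>0.
\end{equation}
Hence $R_b\neq R_a$, and $R_b$ is not a least energy solution.
\end{proof}

\section{Stability results}\label{sec:stability}

The following criterion involves no derivative of the mass. The device in its
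proof, which is to attach a frequency to every function through its
$L^{p+1}$-norm, is adapted from \cite{Shatah}.

\begin{proposition}\label{prop:stability}
Assume {\rm(H)}, and let $\lambda\in I$, $\rho=m(\lambda)$. Suppose that, for
some interval $J=[\lambda-\eta,\lambda+\eta]\subset I$ with $\eta>0$,
\[
m<\rho\ \text{ in }[\lambda-\eta,\lambda),\qquad
m>\rho\ \text{ in }(\lambda,\lambda+\eta].
\]
Then $e^{i\lambda t}R_\lambda$ is orbitally stable.
\end{proposition}

\begin{proof}
By \eqref{eq:f}, $\lambda$ is the only minimum point of $f_\rho$ in $J$. By
Section \ref{sec:mass}, $P$ is an increasing homeomorphism from $I$ onto
$(0,+\infty)$. Therefore
\[
\ell(\phi)=P^{-1}\left(\int_{B_1}|\phi|^{p+1}\,dx\right)
\]
is continuous on $X\setminus\{0\}$, and $\ell(R_\lambda)=\lambda$. Writing
$\ell=\ell(\phi)$, the definition of $S(\ell)$ and \eqref{eq:P} give
$\|\phi\|_\ell^2\geq P(\ell)$, and so
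\begin{equation}\label{eq:lyapunov}
\Ecal(\phi)+\frac\ell2\left(\Qcal(\phi)-\rho\right)
=\frac12\|\phi\|_\ell^2-\frac{P(\ell)}{p+1}-\frac{\rho\ell}2
\geq f_\rho(\ell).
\end{equation}

Let $\Phi_n$ be maximal solutions of \eqref{eq:NLS} with
$0\neq\Phi_n(0)\to R_\lambda$ in $X$, and let $\ell_n(t)=\ell(\Phi_n(t))$. The
energy and the mass of $\Phi_n$ do not depend on $t$, and they converge to
$f_\rho(\lambda)$ and $\rho$. By \eqref{eq:lyapunov}, there are numbers
$\varepsilon_n\to0$ such that
\begin{equation}\label{eq:trap}
f_\rho(\ell_n(t))\leq f_\rho(\lambda)+\varepsilon_n
\qquad\text{whenever }\ell_n(t)\in J.
\end{equation}
For large $n$, the continuous function $\ell_n$ starts inside $J$ and, by
\eqref{eq:trap}, it cannot reach an endpoint of $J$. Thus $\Phi_n(t)$ stays
bounded in $L^{p+1}$, and then in $X$ by conservation of energy. By (H), it is
defined for all $t\geq0$.

Now take arbitrary times $t_n\geq0$, and put $\phi_n=\Phi_n(t_n)$. From
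\eqref{eq:trap} we get $\ell(\phi_n)\to\lambda$. So the $L^{p+1}$-norm, the
energy and the mass of $\phi_n$ converge to those of $R_\lambda$, and
\[
\|\phi_n\|_\lambda^2=2\Ecal(\phi_n)+\lambda\Qcal(\phi_n)
+\frac2{p+1}\int_{B_1}|\phi_n|^{p+1}\,dx\to\|R_\lambda\|_\lambda^2 .
\]
Hence \eqref{eq:minseq} holds, and Lemma \ref{lem:compact} gives
$\inf_\theta\|\phi_n-e^{i\theta}R_\lambda\|_X\to0$. Since the initial data and
the times were arbitrary, this is orbital stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
If $p\leq1+4/N$, then $m$ is strictly increasing, and Proposition
\ref{prop:stability} applies to every $\lambda\in I$.

Let $p>1+4/N$. By \eqref{eq:mass}, $m$ is a product of two continuous monotone
functions, so it has bounded variation on compact subintervals of $I$. Each level
set $\{m=\rho\}$ is compact. Exhausting $I$ by countably many compact intervals,
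we deduce from Remark \ref{rem:tools}(c) that $\{m=\rho\}$ is finite for almost
every $\rho$. Furthermore, $m$ has at most countably many strict local extrema,
because each of them is the only maximum or minimum point in some interval with
rational endpoints. We discard the corresponding values too. Then, for almost
every $\rho\in(0,\rho^*)$, the function $m-\rho$ has finitely many zeros and
changes sign at each of them.

Fix such a $\rho$, and let $R_b$ be a least energy solution of mass $\rho$. By
\eqref{eq:ab}, $b$ is not the right endpoint of a component of $\{m>\rho\}$.
Hence $m-\rho$ passes from negative to positive values at $b$, and Proposition
\ref{prop:stability} applies.
\end{proof}

\end{document}
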